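\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[skip=5pt,indent=0pt]{parskip}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\class}{\mathcal K^n_0}

\title[The uncentered Gaussian Blaschke--Santal\'o inequalities]
{Elementary proofs of the uncentered Gaussian Blaschke--Santal\'o inequalities, with the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

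\begin{document}

\begin{abstract}
Artstein-Avidan, Fradelizi and Wyczesany recently studied the sets
$A\subset\R^n$ that maximize
\[
   \gamma_\sigma^n(A)\,\gamma_\sigma^n(A^\circ),
\]
where $\gamma_\sigma^n$ is the Gaussian measure with mean zero and covariance
$\sigma^2I_n$. We give short elementary proofs of their theorems.
A comparison along rays settles the case $n=1$ and the case $\sigma^2\le\frac1n$.
Reflections and an ordinary differential equation show that for $n\ge2$ every
maximizer is a smooth body of revolution. One integration by parts then shows
that the Euclidean unit ball is the only maximizer whenever
$\sigma^2\le\frac2{n+1}$. This range is sharp, and for $n\ge3$ it closes the gap
left in their work.
\end{abstract}

\maketitle

\section{Introduction}

For $\sigma>0$, write $\gamma=\gamma_\sigma^n$ for the probability measure on
$\R^n$ with density proportional to $e^{-|x|^2/(2\sigma^2)}$. The polar and the
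Gaussian volume product of a measurable set $A\subset\R^n$ are
\[
  A^\circ=\{y\in\R^n:\ip xy\le1\text{ for all }x\in A\},
  \qquad G(A)=\gamma(A)\,\gamma(A^\circ).
\]
Artstein-Avidan, Fradelizi and Wyczesany \cite{AFW} raised the following problem.

\begin{question}\label{q:main}
Given $n$ and $\sigma$, at which sets does $G$ attain its supremum?
\end{question}

Let $\class$ be the family of closed convex subsets of $\R^n$ that contain the
origin. The set $A^{\circ\circ}\in\class$ contains $A$ and has the same polar.
So $A$ attains the supremum exactly when $A^{\circ\circ}$ does and
$\gamma(A^{\circ\circ}\setminus A)=0$. We therefore reserve the word
\emph{maximizer} for members of $\class$. The polar of a maximizer is a
maximizer. Note also that
\begin{equation}\label{eq:closed}
  \text{a closed set $A$ that attains the supremum belongs to $\class$.}
\end{equation}
Indeed, $(\operatorname{int}A^{\circ\circ})\setminus A$ is open and null, hence
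empty, and $A^{\circ\circ}$ is the closure of its interior because it has
positive measure.

Question \ref{q:main} is modelled on the Blaschke--Santal\'o inequality, for
which we refer to \cite{FMZ,Schneider}. Among origin-symmetric convex bodies the
Euclidean unit ball $B_2^n$ is optimal for every $\sigma$. This was observed by
Cordero-Erausquin \cite{Cordero}, and Rotem \cite{Rotem} has recently extended
it to all even log-concave measures. Without symmetry the answer depends on
$\sigma$, already on the line.

\begin{theorem}[\cite{AFW}]\label{thm:line}
Let $n=1$. For $\sigma\le1$ the only maximizer is $[-1,1]$. For $\sigma>1$ the
maximizers are $[-1/a,a]$ and $[-a,1/a]$, where $a$ is the only solution in
$(1,\infty)$ of
\begin{equation}\label{eq:a}
  a^2\exp\left(-\frac{a^2-a^{-2}}{2\sigma^2}\right)=1.
\end{equation}
\end{theorem}

In higher dimensions there is the following structure theorem. A \emph{body of
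revolution} is a convex body invariant under all orthogonal maps that fix
pointwise a given line through the origin, called its axis.

\begin{theorem}[\cite{AFW}]\label{thm:revolution}
Let $n\ge2$ and $\sigma>0$. Maximizers exist, and every maximizer $K$ is a body
of revolution with the origin in its interior. Its support function $h=h_K$
belongs to $C^\infty(S^{n-1})$, satisfies $\nabla_S^2h+hI>0$, and solves
\begin{equation}\label{eq:MA}
  \det(\nabla_S^2h+hI)=\frac{\gamma(K)}{\gamma(K^\circ)}\,h^{-(n+1)}
  \exp\left(\frac{h^2+|\nabla_Sh|^2-h^{-2}}{2\sigma^2}\right).
\end{equation}
\end{theorem}

The last theorem says exactly when the ball is optimal.

\begin{theorem}\label{thm:ball}
Let $n\ge2$. If $\sigma^2\le\frac2{n+1}$, then $B_2^n$ is the only maximizer.
If $\sigma^2>\frac2{n+1}$, then $B_2^n$ is not a maximizer.
\end{theorem}

The second assertion is proved in \cite{AFW}, and so is the first when $n=2$ or
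$\sigma^2\le\frac1n$. The range $\frac1n<\sigma^2\le\frac2{n+1}$, $n\ge3$, is left
open there.

Our aim is to prove the three theorems by elementary means. In \cite{AFW},
Theorem \ref{thm:line} comes from a classification of critical points that uses
the (B)-theorem. The rotational symmetry comes from an infinite sequence of
Steiner symmetrizations, controlled by the method of Meyer and Pajor \cite{MP},
log-concavity, and an integral inequality of Ball. Smoothness, and with it the
optimality of the ball, rests on the regularity theory of the Monge--Amp\`ere
equation. None of these tools is needed below. Besides real analysis and basic
facts on convex sets \cite{Schneider}, we use only uniqueness for ordinary
differential equations and, for smoothness at the two poles, Whitney's theorem
on even functions.

Several ideas are borrowed. Doubling an extremizer across a bisecting hyperplane
is the reflection method of Lopes \cite{Lopes}, and our way of iterating it
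follows Mari\c s \cite{Maris}, who treated $C^1$ minimizers of integral
functionals. Here convexity replaces his regularity hypothesis, and Lemma
\ref{lem:glue} replaces his case analysis. Lemma \ref{lem:variation} is
Aleksandrov's variational argument in radial form; compare \cite{HLYZ}. The
proof that maximizers are bounded and the use of translated balls as competitors
are taken from \cite{AFW}. The identity behind Lemma \ref{lem:key} is of Picone
type. It was suggested by the planar argument of \cite{AFW} and by the spectral
approach to uniqueness of Ivaki and Milman \cite{IM}.

\subsection*{Organization}
Section \ref{sec:rays} proves Theorem \ref{thm:line} and the case
$\sigma^2\le\frac1n$ of Theorem \ref{thm:ball}, without using the later sections.
Section \ref{sec:structure} treats existence and reflections. In Section
\ref{sec:EL} we derive the differential equation of the meridian curve and prove
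Theorem \ref{thm:revolution}. Section \ref{sec:balls} proves Theorem
\ref{thm:ball}.

\section{Dimension one and small variance}\label{sec:rays}

Throughout, $\lambda=\sigma^{-2}$ and $\omega$ is the uniform probability measure
on $S^{n-1}$. Put
\[
  \Psi(r)=\gamma(rB_2^n),\qquad w(r)=r\Psi'(r)=c_{n,\sigma}\,r^ne^{-\lambda r^2/2}.
\]
If $A$ is closed and star-shaped, with radial function
$r_A(u)=\sup\{r\ge0:ru\in A\}$, then $\gamma(A)=\int\Psi(r_A)\dd\omega$.

Let $K\in\class$. The definition of the polar gives $r_{K^\circ}\le1/r_K$, where
$1/0=\infty$ and $1/\infty=0$. Hence, with $F(r)=\Psi(r)+\Psi(1/r)$,
\begin{equation}\label{eq:rays}
  2\sqrt{G(K)}\ \le\ \gamma(K)+\gamma(K^\circ)\ \le\ \int_{S^{n-1}}F(r_K)\dd\omega
  \ \le\ \max_{[0,\infty]}F.
\end{equation}

\begin{lemma}\label{lem:F}
If $\lambda\ge n$, then $F$ is maximal only at $1$. If $\lambda<n$, then the
equation $w(a)=w(1/a)$ has exactly one solution $a>1$, and $F$ is maximal exactly
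at $a$ and $1/a$.
\end{lemma}

\begin{proof}
The function $v\mapsto F(e^v)$ is even. Its derivative $w(e^v)-w(e^{-v})$ has the
sign of $2nv-\lambda\sinh2v$. It remains to note that $\sinh(2v)/(2v)$ increases
strictly from $1$ to $\infty$ on $(0,\infty)$.
\end{proof}

\begin{corollary}\label{cor:small}
If $n\ge1$ and $\sigma^2\le\frac1n$, then $B_2^n$ is the only maximizer.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:rays} is $F(1)=2\sqrt{G(B_2^n)}$. Equality forces
$r_K=1$ almost everywhere, and so $K=B_2^n$, as $K$ is closed and convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Corollary \ref{cor:small} covers $\sigma\le1$. For $\sigma>1$, the equation
$w(a)=w(1/a)$ is \eqref{eq:a}. The polar of $K=[-b,c]$ is $[-1/b,1/c]$, so
equality holds throughout \eqref{eq:rays} exactly when $b,c\in\{a,1/a\}$ and
$\gamma(K)=\gamma(K^\circ)$. Of these four intervals, the two with $b\ne c$
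satisfy the last condition and the other two do not.
\end{proof}

\section{The structure of maximizers: existence and reflections}\label{sec:structure}

From now on $n\ge2$.

\subsection{Existence and boundedness}

\begin{proposition}\label{prop:exist}
Maximizers exist. Each is bounded and has the origin in its interior.
\end{proposition}

\begin{proof}
Take $K_j\in\class$ with $G(K_j)\to\sup G$. By the Arzel\`a--Ascoli theorem we may
assume that the distance functions to $K_j$ and to $K_j^\circ$ converge locally
uniformly. Let $K$ and $L$ be the zero sets of the two limits. Points of $K$ and
$L$ are limits of points of $K_j$ and $K_j^\circ$, so $L\subset K^\circ$. A point
outside $K$ lies outside $K_j$ for large $j$, so
$\limsup\gamma(K_j)\le\gamma(K)$ by Fatou's lemma. Likewise
$\limsup\gamma(K_j^\circ)\le\gamma(L)$. Thus $K$ attains the supremum, and it is
a maximizer by \eqref{eq:closed}.

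Suppose that a maximizer $K$ has $0$ on its boundary. Then $K$ misses an open half
of $\eps B_2^n$. The polar of $K\cup\eps B_2^n$ is $K^\circ\cap\eps^{-1}B_2^n$, so
\[
  G(K\cup\eps B_2^n)\ge\bigl(\gamma(K)+\tfrac12\Psi(\eps)\bigr)
  \bigl(\gamma(K^\circ)-(1-\Psi(1/\eps))\bigr).
\]
This exceeds $G(K)$ for small $\eps$, since $\Psi(\eps)$ is of order $\eps^n$ and
$1-\Psi(1/\eps)=o(\eps^n)$. Hence $0\in\operatorname{int}K$. The same holds for
the maximizer $K^\circ$, so $K$ is bounded.
\end{proof}

\subsection{Doubling across a hyperplane}

Let $H$ be a hyperplane through the origin, $H^\pm$ its closed half-spaces, and
$R$ the reflection in $H$. The two \emph{doubles} of a set $A$ are
\[
  A^\pm=(A\cap H^\pm)\cup R(A\cap H^\pm).
\]
We say that $H$ \emph{bisects} $A$ if $\gamma(A\cap H^+)=\gamma(A\cap H^-)$.

\begin{lemma}\label{lem:double}
If $H$ bisects a maximizer $K$, then $K^+$ and $K^-$ are maximizers, and the
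orthogonal projection onto $H$ maps $K$ into itself.
\end{lemma}

\begin{proof}
Let $L=K^\circ$. If $x$ and $y$ lie on the same side of $H$, then
$\ip x{Ry}\le\ip xy$. Therefore $L^\pm\subset(K^\pm)^\circ$. Since
$\gamma(K^\pm)=\gamma(K)$, we get
\[
  G(K^+)+G(K^-)\ge\gamma(K)\bigl(\gamma(L^+)+\gamma(L^-)\bigr)=2G(K).
\]
So both doubles attain the supremum, and they are convex by \eqref{eq:closed}.
For $x\in K\cap H^\pm$, the projection $\frac12(x+Rx)$ thus lies in
$K^\pm\cap H=K\cap H$.
\end{proof}

\begin{lemma}\label{lem:axis}
Let $e_1,\dots,e_{n-1}$ be orthonormal. A maximizer $K$ that is symmetric in each
$e_i^\perp$ is a body of revolution about the line $\ell=\bigcap_ie_i^\perp$.
\end{lemma}

\begin{proof}
For $n=2$ this is the definition, so let $n\ge3$. Write points as
$(t,z)\in\ell\times\ell^\perp$. The map $(t,z)\mapsto(t,-z)$ preserves $K$ and
exchanges the sides of every hyperplane containing $\ell$. All these hyperplanes
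therefore bisect $K$, and the projections onto them map $K$ into itself.

Let $(t,z)\in K$ with $z\neq0$, and let $z'\in\ell^\perp$ have length $|z|$ and
make an angle $\beta$ with $z$. One such projection turns $z$ towards $z'$ by the
angle $\beta/j$ and multiplies its length by $\cos(\beta/j)$. After $j$ steps we
find that $(t,\cos^j(\beta/j)\,z')\in K$. Letting $j\to\infty$ gives $(t,z')\in K$.
\end{proof}

\section{The Euler--Lagrange equation, symmetry and regularity}\label{sec:EL}

\subsection{The first variation}

Let $K$ be a maximizer and $L=K^\circ$, so that $r_L=1/h_K$. For almost every
$u\in S^{n-1}$, the body $K$ has a unique outer unit normal $\nu(u)$ at $r_K(u)u$.

\begin{lemma}\label{lem:variation}
For every $\varphi\in C(S^{n-1})$,
\[
  \frac1{\gamma(K)}\int_{S^{n-1}}\varphi(\nu)\,w(r_K)\dd\omega
  =\frac1{\gamma(L)}\int_{S^{n-1}}\varphi\,w(r_L)\dd\omega.
\]
\end{lemma}

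\begin{proof}
Let $L_\eps$ be the closed star-shaped set with radial function
$e^{\eps\varphi}r_L$. The radial function of its polar is $1/M_\eps$, where
\[
  M_\eps(u)=\max_{v\in S^{n-1}}e^{\eps\varphi(v)}\frac{\ip uv}{h_K(v)}.
\]
Fix $u$ at which $\nu$ is defined, and let the maximum be attained at $v_\eps$.
For $\eps=0$ it is attained only at $\nu(u)$, so $v_\eps\to\nu(u)$ as $\eps\to0$.
Moreover,
\[
  \eps\varphi(\nu(u))\le\log M_\eps(u)-\log M_0(u)\le\eps\varphi(v_\eps).
\]
Thus $\log M_\eps(u)$ has derivative $\varphi(\nu(u))$ at $\eps=0$, with
difference quotients bounded by $\max|\varphi|$. By dominated convergence we may
differentiate
\[
  \log G(L_\eps)=\log\int\Psi(e^{\eps\varphi}r_L)\dd\omega
  +\log\int\Psi(1/M_\eps)\dd\omega
\]
under the integral signs at $\eps=0$. The derivative vanishes because $L$ is a
maximizer, and this is the assertion.
\end{proof}

\subsection{The meridian curve}

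Suppose now that the maximizer $K$ is a body of revolution. Then so is $L$, with
the same axis. Fix a plane containing the axis, take the axis as its first
coordinate line, and put $u_\alpha=(\cos\alpha,\sin\alpha)$. The plane cuts
$\partial K$ in the \emph{meridian curve} $x=r(\alpha)u_\alpha$. Let
$u_{\theta(\alpha)}$ be its outer normal, with $|\theta-\alpha|<\pi/2$, and let
$y=\rho u_\theta$ be the corresponding point of $\partial L$, so that
$\ip xy=1$. Away from the at most countably many corners,
\begin{equation}\label{eq:geometry}
  \rho=\frac1{r\cos(\theta-\alpha)},\qquad \frac{dr}{d\alpha}=-r\tan(\theta-\alpha).
\end{equation}
By symmetry, $r$ is even and $\theta-\alpha$ is odd about both $0$ and $\pi$.

\begin{proposition}\label{prop:ode}
The functions $r$ and $\theta$ are $C^\infty$ on $\R$, and $d\theta/d\alpha>0$.
The map $\theta$ fixes $0$ and $\pi$, and between these points
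\begin{equation}\label{eq:ode}
  \frac{w(r)\sin^{n-2}\alpha}{\gamma(K)}\dd\alpha
  =\frac{w(\rho)\sin^{n-2}\theta}{\gamma(L)}\dd\theta.
\end{equation}
\end{proposition}

\begin{proof}
Regard the two sides of \eqref{eq:ode}, with $r=r_K(u_\alpha)$ and
$\rho=r_L(u_\theta)$, as measures $\mu_K$ and $\mu_L$ on $[0,\pi]$. Their densities
are continuous, and positive on $(0,\pi)$. Lemma \ref{lem:variation}, applied to
functions of the angle with the axis, says that $\theta$ pushes $\mu_K$ forward to
$\mu_L$. By convexity $\theta$ is nondecreasing, and therefore
\[
  \mu_K([0,\alpha])=\mu_L([0,\theta(\alpha)]).
\]
So $\theta$ extends to an increasing homeomorphism of $[0,\pi]$, which is $C^1$
on $(0,\pi)$ and satisfies \eqref{eq:ode}. In particular there are no corners.
On $(0,\pi)$, equations \eqref{eq:geometry} and \eqref{eq:ode} form a smooth
first-order system for $(r,\theta)$. Hence both functions are smooth there, and
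$d\theta/d\alpha>0$.

The two poles are alike, so consider $\alpha=0$. For small $\alpha\ne0$, equation
\eqref{eq:ode} reads $\theta^{n-2}\,d\theta/d\alpha=\alpha^{n-2}g(\alpha)$, where
$g(\alpha)$ is a smooth positive function of $(\alpha,r(\alpha),\theta(\alpha))$.
Integration gives
\[
  (\theta/\alpha)^{n-1}=(n-1)\int_0^1\tau^{n-2}g(\tau\alpha)\dd\tau.
\]
Suppose that $r$ and $\theta$ are $C^k$ near $0$, as we know for $k=0$. Then $g$
and $\theta/\alpha$ are positive $C^k$ functions near $0$, and so is
$d\theta/d\alpha=g\cdot(\alpha/\theta)^{n-2}$. Together with \eqref{eq:geometry},
this shows that $r$ and $\theta$ are $C^{k+1}$. Induction completes the proof.
\end{proof}

\subsection{Every maximizer is a body of revolution}

The next lemma will show that the two doubles of a maximizer coincide.

\begin{lemma}\label{lem:glue}
Let $K_1,K_2$ be maximizers with $\gamma(K_1)=\gamma(K_2)$. Suppose that they are
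bodies of revolution whose axes lie in a hyperplane $H$, and that
$K_1\cap H=K_2\cap H$. Then $K_1=K_2$.
\end{lemma}

\begin{proof}
The polars also have equal measure, so the constants in \eqref{eq:ode} are the
same for both bodies. If $n=2$, both axes equal $H$, and the system
\eqref{eq:geometry}, \eqref{eq:ode} is smooth on all of $[0,\pi]$. The two
solutions have the same initial values $r(0)$ and $\theta(0)=0$, so they coincide.

Let $n\ge3$. Some plane in $H$ contains both axes, and the two bodies have the same
meridian curve $\Gamma$ in this plane. If the axes agree, we are done. Otherwise
their unit normals $v_1,v_2$ in the plane are linearly independent. Take
$x\in\Gamma$ on neither axis. The quantities $y$, $r$, $\rho$ and
$d\theta/d\alpha$ at $x$ depend only on $\Gamma$. By \eqref{eq:ode}, the positive
number
\[
  \frac{r\sin\alpha}{\rho\sin\theta}=\frac{\ip x{v_i}}{\ip y{v_i}},
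\]
with angles measured from the $i$th axis, is then the same for $i=1$ and $i=2$.
Hence $x$ is parallel to the normal $y$. So $\Gamma$ is a circle centered at the
origin, and $K_1$ and $K_2$ are the same ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:revolution}]
By Proposition \ref{prop:exist}, maximizers exist and are convex bodies with the
origin in their interior. We prove the following by downward induction on $k$: a
maximizer $K$ that is symmetric in $e_1^\perp,\dots,e_k^\perp$, with the $e_i$
orthonormal, is a body of revolution about a line orthogonal to all the $e_i$. The
case $k=n-1$ is Lemma \ref{lem:axis}, and the case $k=0$ is what we want.

Let $k\le n-2$. The unit vectors $v$ orthogonal to $e_1,\dots,e_k$ form a connected
sphere, on which $\gamma(K\cap\{\ip\cdot v\ge0\})-\frac12\gamma(K)$ is continuous
and odd. So $H=v^\perp$ bisects $K$ for one of them. By Lemma \ref{lem:double},
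the doubles $K^\pm$ are maximizers. They are symmetric in
$e_1^\perp,\dots,e_k^\perp,v^\perp$, so by induction they are bodies of revolution
with axes orthogonal to $e_1,\dots,e_k,v$. Lemma \ref{lem:glue} gives $K^+=K^-$.
Hence $K=K^+$, which completes the induction.

By Proposition \ref{prop:ode}, $h(u_\theta)=1/\rho$ is a smooth function of
$\theta$, even about $0$ and $\pi$. A smooth even function of $\theta$ is a smooth
function of $\theta^2$ \cite{Whitney}, so $h\in C^\infty(S^{n-1})$. The eigenvalues
of $\nabla_S^2h+hI$ are the principal radii of curvature. For a body of revolution
they are
\[
  \left|\frac{dx}{d\theta}\right|=r^2\rho\,\frac{d\alpha}{d\theta}\quad\text{(once)},
  \qquad \frac{r\sin\alpha}{\sin\theta}\quad\text{($n-2$ times)},
\]
and they have positive limits at the poles. By \eqref{eq:ode}, their product is
\[
  r^n\rho\,\frac{\gamma(K)\,w(\rho)}{\gamma(L)\,w(r)}
  =\frac{\gamma(K)}{\gamma(L)}\,\rho^{n+1}e^{\lambda(r^2-\rho^2)/2}.
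\]
Since $\rho=1/h$ and $r^2=h^2+|\nabla_Sh|^2$, this is \eqref{eq:MA}.
\end{proof}

\section{The threshold for the ball}\label{sec:balls}

\subsection{The ball is not a maximizer for \texorpdfstring{$\sigma^2>\frac2{n+1}$}{large variance}}\label{sec:not-ball}

Let $K_\eps=B_2^n+\eps e$ with $|e|=1$, and write $\tau=\ip ue$. The radial
functions of $K_\eps$ and $K_\eps^\circ$ are
$\eps\tau+\sqrt{1-\eps^2+\eps^2\tau^2}$ and $1/(1+\eps\tau)$. Up to $O(\eps^3)$,
their logarithms are $\eps\tau-\eps^2/2$ and $-\eps\tau+\eps^2\tau^2/2$. We insert
these in
\[
  \Psi(e^v)=\Psi(1)+w(1)\left(v+\tfrac{n-\lambda}2v^2\right)+O(v^3)
\]
and use $\int\tau\dd\omega=0$ and $\int\tau^2\dd\omega=1/n$. This gives
\[
  G(K_\eps)=\left(\Psi(1)-\frac{\lambda}{2n}w(1)\eps^2\right)
  \left(\Psi(1)+\frac{n+1-\lambda}{2n}w(1)\eps^2\right)+O(\eps^3).
\]
If $2\lambda<n+1$, this exceeds $\Psi(1)^2=G(B_2^n)$ for small $\eps>0$.

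\subsection{The ball is the only maximizer for \texorpdfstring{$\sigma^2\le\frac2{n+1}$}{the remaining variances}}

Let $K$ be a maximizer and $L=K^\circ$. By Theorem \ref{thm:revolution}, we may use
the meridian curve of Section \ref{sec:EL}. For $0<\alpha<\pi$ write $x=(t,p)$ and
$y=(s,q)$. Thus $|x|=r$, $|y|=\rho$, $p,q>0$ and $ts+pq=1$. Put
\[
  D=\det(x,y)=tq-ps=\tan(\theta-\alpha).
\]
We want to show that $D$ vanishes. From $ts+pq=1$ we get
\begin{equation}\label{eq:algebra}
  r^2\rho^2=1+D^2,\qquad \rho^2t-s=qD,\qquad r^2q-p=tD.
\end{equation}
Let
\[
  P=\frac{p^{n-2}e^{-\lambda r^2/2}}{\gamma(K)},\qquad
  Q=\frac{q^{n-2}e^{-\lambda\rho^2/2}}{\gamma(L)}.
\]
By \eqref{eq:ode}, the formula $dm=r^2P\dd\alpha=\rho^2Q\dd\theta$ defines a common
parameter $m$ for the two meridian curves. It ranges over a bounded interval.

\begin{lemma}\label{lem:key}
For every $\sigma>0$ and every maximizer,
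\[
  \int D^2\left[\lambda\left(\rho^2+\frac pq\right)-(n+1)\right]dm\le0.
\]
\end{lemma}

\begin{proof}
Primes denote derivatives in $m$. We have $\ip{x'}y=0$, and so $\ip x{y'}=0$. Also
$\det(x,x')=r^2\alpha'=1/P$ and $\det(y,y')=\rho^2\theta'=1/Q$. Hence
\[
  x'=\frac{(-q,s)}P,\qquad y'=\frac{(-p,t)}Q.
\]
It follows that
\begin{gather*}
  (r^2)'=-\frac{2D}P,\qquad(\rho^2)'=\frac{2D}Q,\qquad D'=\frac{r^2}Q-\frac{\rho^2}P,\\
  (pP)'=(n-1)s+\lambda pD,\qquad(qQ)'=(n-1)t-\lambda qD.
\end{gather*}
Set $E=pP-\rho^2qQ$. Using \eqref{eq:algebra}, we obtain
\begin{align*}
  E'&=(n-1)(s-\rho^2t)+\lambda D(p+\rho^2q)-2qD
     =qD\left[\lambda\left(\rho^2+\frac pq\right)-(n+1)\right],\\
  \left(\frac Dq\right)'&=\frac1{q^2}\left(\frac{r^2q-tD}Q-\frac{\rho^2q}P\right)
     =\frac E{q^2PQ}.
\end{align*}
Therefore
\begin{equation}\label{eq:identity}
  \left(\frac{DE}q\right)'=\frac{E^2}{q^2PQ}
  +D^2\left[\lambda\left(\rho^2+\frac pq\right)-(n+1)\right].
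\end{equation}
By Proposition \ref{prop:ode}, the ratio $p/q=r\sin\alpha/(\rho\sin\theta)$ is
bounded, and hence so is $D/q=t-sp/q$. At both poles $p$ and $q$ tend to zero, and
so does $E$. Integrating \eqref{eq:identity} from pole to pole proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
In view of Section \ref{sec:not-ball}, we may assume that $2\lambda\ge n+1$. Let
$K$ be any maximizer. Passing from $K$ to the maximizer $L$ exchanges $x$ and $y$
and leaves $D^2$ and $m$ unchanged. Adding the inequalities of Lemma \ref{lem:key}
for $K$ and for $L$, we get
\[
  \int D^2\left[\lambda\left(r^2+\rho^2+\frac pq+\frac qp\right)-2(n+1)\right]dm\le0.
\]
Now $p/q+q/p\ge2$ and $r^2+\rho^2\ge2r\rho=2\sqrt{1+D^2}$. So the bracket is
positive wherever $D\ne0$, and we conclude that $D\equiv0$. By
\eqref{eq:geometry}, $r$ is constant, that is, $K=rB_2^n$.

Finally, Lemma \ref{lem:variation} with $\varphi=1$ says that the function
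\[
  \frac{\Psi(r)}{w(r)}=\int_0^1\tau^{n-1}e^{\lambda r^2(1-\tau^2)/2}\dd\tau
\]
takes the same value at $r$ and at $1/r$. It is strictly increasing, so $r=1$.
Since maximizers exist, $B_2^n$ is the only one.
\end{proof}

\end{document}
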